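\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\bR{{\mathbf R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\ta{\widetilde{\alpha}}
\def\tV{\widetilde{V}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
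\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{A birational criterion for the minimal exponent in a single degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the direct images of the twisted sheaves of log forms on a log resolution of an arbitrary hypersurface as Koszul complexes of microlocal multiplier ideals. This removes the inductive hypothesis from the description of the minimal exponent due to Chen and Musta\c{t}\u{a}. For log canonical pairs, we show that their vanishing criterion holds without that hypothesis as well, unless the hypersurface has transversal nodes or Du Val singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a hypersurface, that is, a nonzero effective divisor, in a smooth, irreducible complex variety $X$ of dimension $n$. We fix a log resolution $\pi\colon Y\to X$ of $(X,Z)$ that is an isomorphism over $X\smallsetminus Z$, and we put $D=\pi^*(Z)$ and $E=D_{\rm red}$. Throughout the paper,
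$$p\in\Z_{\geq 0}\quad\text{and}\quad\alpha\in[0,1)\cap\Q.$$
The log canonical threshold satisfies $\lct(X,Z)>\alpha$ exactly when the trace map
\begin{equation}\label{eq_lct}
\pi_*\omega_Y\big(-\lfloor\alpha D\rfloor\big)\to\omega_X
\end{equation}
is surjective. We are concerned with the corresponding statement for Saito's \emph{minimal exponent} $\ta(Z)$, see \cite{Sai93}. This invariant satisfies $\lct(X,Z)=\min\{\ta(Z),1\}$. It is infinite if $Z$ is smooth, and at most $n/2$ otherwise.

A description of $\ta(Z)$ in terms of $\pi$ was found by Chen and Musta\c{t}\u{a}. Suppose that $Z$ is reduced, that $\alpha>0$, and that \emph{one already knows that} $\ta(Z)>p$. They show in \cite[Theorem~1.2]{CM} that $\ta(Z)>p+\alpha$ if and only if the map
\begin{equation}\label{eq_CM}
R^q\pi_*\Omega_Y^{n-p}(\log E)\big(-E-\lfloor\alpha D\rfloor\big)\to R^q\pi_*\Omega_Y^{n-p}(\log E)(-E)
\end{equation}
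is bijective for $q=p$. By \cite[Corollary~1.3]{CM}, this is also equivalent to
\begin{equation}\label{eq_van}
R^q\pi_*\Omega_Y^p(\log E)\big(\lfloor\alpha D\rfloor\big)=0\quad\text{for all}\quad q\geq 1.
\end{equation}
The hypothesis $\ta(Z)>p$ has to be verified separately. This is done in \cite[Theorem~1.1]{CM}, using forms of all degrees $\leq p$ and a bound on the codimension of the singular locus $Z_{\rm sing}$.

\medskip

Our first result is a criterion with no hypothesis on $Z$. It uses one higher direct image of one sheaf, and it covers integral and non-integral thresholds together. To state it, let $\cA$ be the sheaf of differential operators of order $\leq 1$ on $\cO_X(Z)$. This is a vector bundle of rank $n+1$. Evaluation at the canonical section gives a map $\sigma\colon\cA\to\cO_X(Z)$ with image $J_Z\cdot\cO_X(Z)$, where $J_Z$ is the ideal generated by a local equation of $Z$ and its partial derivatives. Contraction with $\sigma$ defines a complex
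$$\cK^p=\big[\,\omega_X\otimes\wedge^p\cA\to\omega_X(Z)\otimes\wedge^{p-1}\cA\to\cdots\to\omega_X(pZ)\,\big],$$
which we place in degrees $0,\ldots,p$. Generalizing (\ref{eq_lct}), there is a canonical morphism
$$\tau\colon\bR\pi_*\Omega_Y^{n-p}(\log E)\big(-E-\lfloor\alpha D\rfloor\big)\to\cK^p,$$
whose elementary definition is given in Section~\ref{sec_main}. Finally, let $\tV^{\gamma}\subseteq\cO_X$ be Saito's microlocal multiplier ideals of $Z$, and let $\cK^p_{\alpha}\subseteq\cK^p$ be the subcomplex obtained by multiplying the term of degree $k$ by $\tV^{>k+\alpha}$.

\begin{thm}\label{thm_main}
For every hypersurface $Z$, reduced or not, and for all $p$ and $\alpha$, the morphism $\tau$ is the composition of an isomorphism
$$\bR\pi_*\Omega_Y^{n-p}(\log E)\big(-E-\lfloor\alpha D\rfloor\big)\simeq\cK^p_{\alpha}$$
with the inclusion $\cK^p_{\alpha}\hookrightarrow\cK^p$. Moreover, the following are equivalent:
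\begin{enumerate}
\item[i)] $\ta(Z)>p+\alpha$.
\item[ii)] $\tau$ is an isomorphism.
\item[iii)] $\cH^p(\tau)$ is surjective.
\end{enumerate}
\end{thm}

For $p=0$, the map in iii) is (\ref{eq_lct}). For $p\geq 1$, it takes the form
$$R^p\pi_*\Omega_Y^{n-p}(\log E)\big(-E-\lfloor\alpha D\rfloor\big)\to\omega_X(pZ)\otimes\cO_X/J_Z,$$
and its image computes the ideal $\tV^{>p+\alpha}$ modulo $J_Z$. Both parts of \cite[Theorem~1.2]{CM} follow, the first one under a weaker assumption (see Corollary~\ref{cor_CM}).

We next ask whether the vanishing (\ref{eq_van}), for a single $p$, characterizes the condition $\ta(Z)>p+\alpha$. Some restriction is needed here, since (\ref{eq_van}) always holds for a reduced simple normal crossing divisor. It turns out that one can use restrictions that do not grow with $p$.

\begin{thm}\label{thm_van}
Let $Z$ be reduced, and suppose that one of the following holds:
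\begin{enumerate}
\item[i)] $\codim_Z(Z_{\rm sing})\geq p+1$.
\item[ii)] $\lct(X,Z)\geq 1-\alpha$, $p\leq n/2$, and $\codim_Z(Z_{\rm sing})\geq 3$. If $\alpha\geq\frac12$, the last condition may be weakened to the normality of $Z$.
\item[iii)] $\ta(Z)\geq 2-\alpha$ and $p\leq n-1$.
\end{enumerate}
Then $\ta(Z)>p+\alpha$ if and only if (\ref{eq_van}) holds.
\end{thm}

Case i) already contains \cite[Corollary~1.3]{CM}, because $\ta(Z)>p$ forces $\codim_Z(Z_{\rm sing})\geq 2p$. In case ii), the first condition holds for all log canonical pairs, and only for such pairs can $\ta(Z)$ differ from $\lct(X,Z)$. The bound $p\leq n/2$ allows for every finite value of the minimal exponent. The bounds on the codimension in ii) are optimal (see Example~\ref{eg_quadric}). In fact, in the log canonical case we can list the exceptions. Let
$$W=\{x\in Z\mid\ta_x(Z)\leq p+\alpha\},$$
where $\ta_x(Z)$ is the local minimal exponent. This is a closed subset of $Z_{\rm sing}$.

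\begin{thm}\label{thm_lc}
Suppose that $(X,Z)$ is log canonical and $p\leq n/2$. The union of the supports of the sheaves in (\ref{eq_van}) is contained in $W$. It contains an irreducible component $S$ of $W$, except precisely in the following two cases:
\begin{enumerate}
\item[i)] $\codim_X(S)=2$, in which case a general slice of $Z$ transversal to $S$ is a node.
\item[ii)] $\codim_X(S)=3$, and a general slice of $Z$ transversal to $S$ is a Du Val singularity with minimal exponent $>1+\alpha$.
\end{enumerate}
\end{thm}

This statement is false without log canonicity (see Example~\ref{eg_binary}). We have not been able to decide whether the condition on $\lct(X,Z)$ can be dropped from Theorem~\ref{thm_van}ii).

The closest earlier result involving a single degree is due to Musta\c{t}\u{a} and Witaszek. They prove in \cite[Theorem~1.1]{MW} that if $\codim_Z(Z_{\rm sing})\geq p+2$ and $\Omega_Z^p\to\underline{\Omega}_Z^p$ is an isomorphism, then the same holds in all lower degrees. Taking $\alpha$ close to $1$ in Theorem~\ref{thm_van} recovers this result, and shows that normality is enough when $p\leq n/2$ (see Remark~\ref{rmk_DB}).

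\medskip

The proof of Theorem~\ref{thm_main} rests on the filtered resolution of the $V$-filtration constructed in \cite{CM} and on Saito's strictness results. Instead of the nearby cycles, we push forward a whole step of the $V$-filtration. Its associated graded module is a direct sum of ideals, and the log forms are recovered from it by Koszul duality. Complexes closely related to $\cK^p$ were used to study Du Bois complexes in \cite{MOPW} and \cite{JKSY1}. Our use of the fact that $J_Z$ is a proper ideal at a singular point is dual to a socle computation in \cite{MW}.

The difficulty in Theorems~\ref{thm_van} and \ref{thm_lc} lies with the components of $Z_{\rm sing}$ whose codimension is small compared with $p$. Along such a component, (\ref{eq_van}) forces a Koszul homology module of the transversal Milnor algebra to come from a small ideal. We rule this out using the residue pairing.

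Section~\ref{sec_background} collects the results that we quote. In Section~\ref{sec_ideals} we obtain the ideals $\tV^{\gamma}$ as direct images and deduce a base change property. Theorem~\ref{thm_main} is proved in Section~\ref{sec_main}, and Theorems~\ref{thm_van} and \ref{thm_lc} in Section~\ref{sec_van}. The last section contains an application to families.

\section{Background on $V$-filtrations and microlocal multiplier ideals}\label{sec_background}

Suppose that $Z$ is defined by $f\in\cO_X(X)$. The $\cD$-module direct image of $\cO_X$ by the graph embedding of $f$ is
$$B_f=\bigoplus_{j\geq 0}\cO_X\partial_t^j\delta.$$
We put $G_kB_f=\bigoplus_{j\leq k}\cO_X\partial_t^j\delta$; up to a shift, this is the Hodge filtration. We denote by $V^{\bullet}B_f$ the Kashiwara--Malgrange filtration, indexed so that $\partial_tt-\beta$ is nilpotent on $\Gr_V^{\beta}B_f$. For $k\in\Z_{\geq 0}$ and $\beta\in(0,1]\cap\Q$, the \emph{microlocal multiplier ideal} $\tV^{k+\beta}=\tV^{k+\beta}(Z)$ is given by
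$$\Gr^G_kV^{\beta}B_f=\tV^{k+\beta}\cdot\partial_t^k\delta.$$
These ideals do not depend on the choice of $f$, and they form a decreasing, discrete, left-continuous filtration of $\cO_X$ (see \cite{Sai16} and \cite{SY}). We write $\tV^{>\gamma}=\tV^{\gamma+\epsilon}$ for $0<\epsilon\ll 1$. Since $V^{\beta}B_f$ is preserved by vector fields on $X$ and by $\partial_tt$, we have
\begin{equation}\label{eq_J}
J_Z\cdot\tV^{\gamma}\subseteq\tV^{\gamma+1}.
\end{equation}
By \cite[(1.3.8)]{Sai16} (see also \cite[Theorem~2.5]{CM}), for every $x\in X$ we have
\begin{equation}\label{eq_Saito}
\ta_x(Z)\geq\gamma\quad\text{if and only if}\quad\tV^{\gamma}_x=\cO_{X,x},
\end{equation}
where $\ta_x(Z)=\infty$ if $x\notin Z_{\rm sing}$. From now on we use the notation
$$I_k=\tV^{>k+\alpha},\qquad\cL=\omega_Y\big(-\lfloor\alpha D\rfloor\big),\qquad\cT=\cT_Y(-\log E).$$

For the next two statements, assume that $f$ has no critical points outside $Z$; this holds in a neighborhood of $Z$. Let $g=f\circ\pi$ and $\beta=\alpha+\epsilon$, with $0<\epsilon\ll 1$. The map $\cT\to\cO_Y$ given by $\xi\mapsto\xi(g)/g$ is surjective, and we denote its kernel by $\cT_g$.

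\begin{thm}[Chen--Musta\c{t}\u{a}]\label{thm_res}
The filtered right $\cD_Y$-module $(\omega_Y\otimes V^{\beta}B_g,G)$ has a filtered resolution whose term in degree $-j$ is $\cL\otimes\wedge^j\cT_g\otimes\cD_Y$, with $k$th filtered piece $\cL\otimes\wedge^j\cT_g\otimes F_{k-j}\cD_Y$. The augmentation is $\eta\otimes P\mapsto(\eta\otimes\delta)P$. Up to sign, the differentials of the associated graded complex are the Koszul differentials defined by $\cT_g\to\cT_Y$.
\end{thm}

This is \cite[Theorem~4.1i)]{CM}, rewritten using $\lceil\beta D\rceil=\lfloor\alpha D\rfloor+E$ and the isomorphism $\Omega^{n-1-j}_{Y/\A^1}(\log E)\simeq\omega_Y(E)\otimes\wedge^j\cT_g$.

\begin{thm}[Saito]\label{thm_strict}
The filtered direct image $\pi_+(\omega_Y\otimes V^{\beta}B_g,G)$ is strict and has cohomology only in degree $0$. This cohomology is isomorphic to $(\omega_X\otimes V^{\beta}B_f,G)$, by an isomorphism that is the identity over $X\smallsetminus Z$.
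\end{thm}

Indeed, by \cite[Proposition~3.3.17]{Sai88} and the strictness of proper direct images of mixed Hodge modules \cite{Sai90}, the direct image of $(B_g,G,V)$ by $\pi\times{\rm id}$ is bistrict, and it induces the Hodge and $V$-filtrations on its cohomology modules. By the Decomposition Theorem, these modules consist of $B_f$ in degree $0$ and of summands supported on $t=0$. On the latter, $V^{\beta}$ is zero because $\beta>0$, see \cite[Lemme~3.1.3]{Sai88}. The same argument is used in \cite{BS} and in \cite[Proposition~2.3]{CM}.

We also need some classical facts about isolated singularities. Let $h$ be a germ in $r$ variables with an isolated singularity, and let $M$ be its Milnor algebra. The filtration $\tV^{\gamma}M$ induced by the microlocal multiplier ideals is the one coming from the $V$-filtration on the Brieskorn lattice (see \cite{Sai16} and \cite{JKSY2}). Its jumps are therefore the spectral numbers of $h$, which lie in $(0,r)$ and are symmetric about $r/2$.

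\begin{thm}\label{thm_isolated}
With this notation, the following hold:
\begin{enumerate}
\item[i)] If $a+b>r$, then $\tV^aM\cdot\tV^bM=0$.
\item[ii)] If $r=3$ and $\ta(h)\geq 1$, then $\dim\tV^2M\leq 1$.
\end{enumerate}
\end{thm}

\begin{proof}
For $a+b>r$, the subspaces $\tV^aM$ and $\tV^bM$ are orthogonal for the Grothendieck residue pairing (see \cite{Var}, \cite[Section~2]{Sai89}, or \cite[Section~10.6]{Her}). They are ideals and the pairing is nondegenerate, so their product is zero.

In ii), the symmetry of the spectrum shows that $\dim\tV^2M$ is the number of spectral numbers $\leq 1$. By \cite{Sai83}, this is the geometric genus. A normal log canonical surface singularity of embedding dimension $3$ is Du Val, simple elliptic, or a cusp, so its geometric genus is at most $1$.
\end{proof}

\section{The microlocal multiplier ideals as direct images}\label{sec_ideals}

For a morphism of vector bundles $u\colon\cF\to\cG$, let
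$$\Kos(u)=\wedge^{\bullet}\cF\otimes\Sym^{\bullet}\cG$$
be its Koszul complex. The term $\wedge^j\cF\otimes\Sym^i\cG$ has cohomological degree $-j$ and \emph{weight} $i+j$. The differential preserves the weight, and we write $\Kos(u)_k$ for the part of weight $k$. We will use the following standard fact three times.

\begin{lem}\label{lem_Kos}
Let $\cF'\subseteq\cF$ and $\cG'\subseteq\cG$ be subbundles such that $u$ restricts to $u'\colon\cF'\to\cG'$ and induces an isomorphism $\cF/\cF'\to\cG/\cG'$. Then $\Kos(u')_k\hookrightarrow\Kos(u)_k$ is a quasi-isomorphism for every $k$.
\end{lem}

\begin{proof}
Locally, choose a complement $\cF''$ of $\cF'$. Then $u(\cF'')$ is a complement of $\cG'$, hence $\Kos(u)\simeq\Kos(u')\otimes\Kos({\rm id}_{\cF''})$. The second factor is the structure sheaf in weight $0$, and it is locally split exact in each positive weight.
\end{proof}

Over $X\smallsetminus Z$, the symbol map identifies $\ker(\sigma)$ with the tangent bundle. The inverse of this identification extends to a morphism
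$$\iota\colon\cT\to\pi^*\cA,\quad\text{with}\quad\pi^*(\sigma)\circ\iota=0.$$
To see this, trivialize $\cO_X(Z)$ by $1/f$, where $f$ is a local equation. Then $\cA=\cT_X\oplus\cO_X$, and
$$\sigma(\xi,a)=\frac{\xi(f)+af}{f},\qquad\iota(\xi)=\Big(d\pi(\xi),-\frac{\xi(g)}{g}\Big).$$
We put $\cC_k=\cL\otimes\Kos(\iota)_k$. The term of degree $0$ of this complex is $\cL\otimes\pi^*\Sym^k\cA$. Since $\pi^*(\sigma)\circ\iota=0$, the inclusion $\cL\subseteq\omega_Y$ and the map $\Sym^k(\sigma)$ define a morphism of complexes
$$\varepsilon_k\colon\cC_k\to\omega_Y(kD).$$
We identify $\bR\pi_*\omega_Y(kD)$ with $\omega_X(kZ)$ by the trace isomorphism.

\begin{prop}\label{prop_ideals}
For every $k\geq 0$, we have $R^j\pi_*\cC_k=0$ for $j\neq 0$, and $\varepsilon_k$ maps $R^0\pi_*\cC_k$ isomorphically onto $I_k\cdot\omega_X(kZ)$.
\end{prop}

\begin{proof}
Over $X\smallsetminus Z$, the sequence $0\to\cT\to\cA\to\cO_X(Z)\to 0$ is exact, so $\varepsilon_k$ is a quasi-isomorphism there. We may thus work near a point of $Z$, in the setting of Theorems~\ref{thm_res} and \ref{thm_strict}.

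Lemma~\ref{lem_Kos} applies to the subbundles $\cT_g\subseteq\cT$ and $\pi^*\cT_X\subseteq\pi^*\cA$. We may therefore replace $\cC_k$ by its subcomplex
$$\cC'_k=\cL\otimes\Kos(\cT_g\to\pi^*\cT_X)_k.$$
The resolution in Theorem~\ref{thm_res} consists of induced filtered $\cD_Y$-modules. Hence the filtered direct image in Theorem~\ref{thm_strict} is computed by tensoring this resolution over $\cD_Y$ with $\cD_{Y\to X}=\pi^*\cD_X$ and applying $\bR\pi_*$. Up to signs, the $k$th graded piece of the tensor product is $\cC'_k$. By strictness, we obtain $R^j\pi_*\cC'_k=0$ for $j\neq 0$, and
$$R^0\pi_*\cC'_k\simeq\omega_X\otimes\Gr_k^GV^{\beta}B_f=I_k\cdot\omega_X\otimes\partial_t^k\delta.$$

Over $X\smallsetminus Z$, this isomorphism is induced by the augmentation, so it is given by
$$\eta\otimes\xi_1\cdots\xi_k\mapsto\xi_1(f)\cdots\xi_k(f)\,\eta\otimes\partial_t^k\delta.$$
If we identify $\partial_t^k\delta$ with $1/f^k$, this is also the formula for $\varepsilon_k$. Thus the map $I_k\cdot\omega_X(kZ)\to\omega_X(kZ)$ induced by $\varepsilon_k$ agrees with the inclusion on a dense open subset. Since the target is torsion-free, it is the inclusion.
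\end{proof}

Let now $\mu\colon X\to T$ be a smooth morphism to a smooth variety, such that $Z$ is flat over $T$. We say that $\pi$ is a \emph{simultaneous log resolution} if $Y$ and all intersections of components of $E$ are smooth over $T$. In this case, $\pi_t\colon Y_t\to X_t$ is a log resolution of $(X_t,Z_t)$ for every $t\in T$. For general $t$, the next result is a known property of $V$-filtrations (cf.\ \cite{DMST}).

\begin{prop}\label{prop_base}
If $\pi$ is a simultaneous log resolution, then for every $\gamma\in\Q_{>0}$ the sheaf $\cO_X/\tV^{\gamma}(Z)$ is flat over $T$, and
$$\tV^{\gamma}(Z)\cdot\cO_{X_t}=\tV^{\gamma}(Z_t)\quad\text{for all}\quad t\in T.$$
In particular, $\ta_x(Z)=\ta_x(Z_t)$ for every $x\in Z_t$.
\end{prop}

\begin{proof}
We may choose $k$ and $\alpha$ so that $\tV^{\gamma}=I_k$ for both $Z$ and $Z_t$, and we may assume that $\omega_T$ is trivial. By hypothesis, both $\cT$ and $\pi^*\cA$ surject onto the pull-back of $\cT_T$, compatibly with $\iota$. Let $\iota'$ be the induced map between the kernels. By Lemma~\ref{lem_Kos}, the subcomplex $\cL\otimes\Kos(\iota')_k$ is quasi-isomorphic to $\cC_k$. Its restriction to $Y_t$, together with that of $\varepsilon_k$, gives the corresponding objects for $(X_t,Z_t)$.

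Since $X$ and $Y$ are flat over $T$, the functor $\bR\pi_*$ commutes with derived restriction to the fiber. Applying Proposition~\ref{prop_ideals} to $Z$ and to $Z_t$, we see that the morphism
$$I_k(Z)\otimes^{\mathbf L}_{\cO_X}\cO_{X_t}\to\cO_{X_t}$$
is identified with the inclusion of $I_k(Z_t)$. This gives the equality of ideals. It also gives the vanishing of the higher Tor sheaves of $\cO_X/I_k(Z)$ with $\cO_{X_t}$, hence flatness. The last assertion follows from (\ref{eq_Saito}).
\end{proof}

\section{The description of the minimal exponent}\label{sec_main}

We first define $\tau$. Contraction gives an isomorphism
$$\Omega_Y^{n-p}(\log E)\big(-E-\lfloor\alpha D\rfloor\big)\simeq\cL\otimes\wedge^p\cT.$$
The inclusion $\cL\subseteq\omega_Y$ and $\wedge^p\iota$ map this sheaf to $\omega_Y\otimes\pi^*\wedge^p\cA$, the term of degree $0$ of $\omega_{Y/X}\otimes\pi^*\cK^p$. Since $\pi^*(\sigma)\circ\iota=0$, we get a morphism of complexes
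\begin{equation}\label{eq_tau}
\cL\otimes\wedge^p\cT\to\omega_{Y/X}\otimes\pi^*\cK^p.
\end{equation}
The morphism $\tau$ is obtained by applying $\bR\pi_*$ and using the isomorphism $\bR\pi_*\omega_{Y/X}\simeq\cO_X$. Note also that $\cK^p_{\alpha}$ is a subcomplex of $\cK^p$ by (\ref{eq_J}).

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Consider the surjection $({\rm id},\iota)\colon\pi^*\cA\oplus\cT\to\pi^*\cA$, and let $\cB$ be the complex $\cL\otimes\Kos({\rm id},\iota)_p$, renumbered so as to lie in degrees $0,\ldots,p$. We describe $\cB$ in two ways.

First, it is the total complex of the double complex
\begin{equation}\label{eq_double}
\pi^*\wedge^p\cA\otimes\cC_0\to\pi^*\wedge^{p-1}\cA\otimes\cC_1\to\cdots\to\cC_p.
\end{equation}
The maps $\varepsilon_k$ are compatible with multiplication by $\pi^*\cA$, so they define a morphism $\varepsilon\colon\cB\to\omega_{Y/X}\otimes\pi^*\cK^p$.

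Second, $\xi\mapsto(\iota(\xi),-\xi)$ identifies $\cT$ with the kernel of $({\rm id},\iota)$. Applying Lemma~\ref{lem_Kos} to this kernel and to the zero subbundle of $\pi^*\cA$, we get a quasi-isomorphism $\cL\otimes\wedge^p\cT\to\cB$. Its composition with $\varepsilon$ is (\ref{eq_tau}), because $\varepsilon$ vanishes on the summands of $\cB$ that have positive degree in $\cT$. We may thus identify $\tau$ with $\bR\pi_*(\varepsilon)$.

To compute this morphism, apply $\pi_*$ to the Godement resolutions of the terms of (\ref{eq_double}). We get a sequence of complexes $\cG_0\to\cdots\to\cG_p$, whose total complex represents $\bR\pi_*\cB$. By Proposition~\ref{prop_ideals} and the projection formula, $\cG_k$ has cohomology only in degree $0$. The canonical truncation therefore gives functorial quasi-isomorphisms
$$\cG_k\longleftarrow\cG_k^{\leq 0}\longrightarrow\cH^0(\cG_k).$$
The same applies to the target of $\varepsilon$. Hence $\bR\pi_*(\varepsilon)$ is represented by the morphism of complexes
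$$\big[\cH^0(\cG_0)\to\cdots\to\cH^0(\cG_p)\big]\to\cK^p$$
induced by the $\varepsilon_k$. By Proposition~\ref{prop_ideals}, this morphism is injective, with image $\cK^p_{\alpha}$. This proves the first assertion.

If $\ta(Z)>p+\alpha$, then (\ref{eq_Saito}) gives $I_k=\cO_X$ for all $k\leq p$, so i) implies ii). It is clear that ii) implies iii). If iii) holds, then the first assertion gives $I_p+J_Z=\cO_X$ (and even $I_p=\cO_X$ when $p=0$). At a point of $Z_{\rm sing}$, the ideal $J_Z$ is contained in the maximal ideal, so $I_p$ is trivial there. At all other points, $I_p$ is trivial by (\ref{eq_Saito}). Therefore $I_p=\cO_X$, which is equivalent to i).
\end{proof}

The following consequence contains \cite[Theorem~1.2]{CM}, where the first assertion is proved assuming $\ta(Z)\geq p$.

\begin{cor}\label{cor_CM}
If $\ta(Z)>p-1+\alpha$, then the map (\ref{eq_CM}) is bijective for $q\neq p$ and injective for $q=p$. Its cokernel for $q=p$ is $\omega_X(pZ)\otimes\big(\tV^{>p}/\tV^{>p+\alpha}\big)$.
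\end{cor}

\begin{proof}
The construction in the above proof is compatible with the inclusion $\cL\subseteq\omega_Y$. Hence (\ref{eq_CM}) is the map induced on $\cH^q$ by $\cK^p_{\alpha}\hookrightarrow\cK^p_0$. By hypothesis, these two complexes agree in degrees $<p$, and we conclude by the long exact sequence in cohomology.
\end{proof}

\begin{rmk}
A criterion without hypotheses requires changing the target of (\ref{eq_CM}), as we did. Indeed, if $Z$ is a singular reduced simple normal crossing divisor and $\pi={\rm id}$, then (\ref{eq_CM}) is the identity for all $p$, $q$, and $\alpha$, while $\ta(Z)=1$.
\end{rmk}

\section{The vanishing criterion}\label{sec_van}

In this section $Z$ is reduced. We put
$$\cR^q=R^q\pi_*\Omega_Y^p(\log E)\big(\lfloor\alpha D\rfloor\big)\quad\text{and}\quad\cQ=\cK^p/\cK^p_{\alpha}.$$
The term of degree $k$ of $\cQ$ is locally a direct sum of copies of $\cO_X/I_k$. By (\ref{eq_Saito}), the zero locus of $I_p$ is $W$, and all terms of $\cQ$ are supported in $W$.

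\begin{lem}\label{lem_dual}
For $q\geq 1$, the sheaf $\cR^q$ is supported in $W$. If $\eta$ is the generic point of an irreducible component of $W$ of codimension $r$ in $X$, then $\cR^q_{\eta}$ is Matlis dual to $H^{r-q-1}(\cQ_{\eta})$.
\end{lem}

\begin{proof}
Grothendieck duality and Theorem~\ref{thm_main} give $\cR^q\simeq{\mathcal Ext}^q(\cK^p_{\alpha},\omega_X)$. Since $\cK^p$ is a complex of vector bundles in nonnegative degrees, we have ${\mathcal Ext}^q(\cK^p,\omega_X)=0$ for $q\geq 1$. Therefore
$$\cR^q\simeq{\mathcal Ext}^{q+1}(\cQ,\omega_X)\quad\text{for}\quad q\geq 1,$$
which gives the first assertion. The terms of $\cQ_{\eta}$ have finite length over the $r$-dimensional regular local ring $\cO_{X,\eta}$. On such modules, ${\rm Ext}^j(-,\omega_{X,\eta})$ vanishes for $j\neq r$ and is the Matlis dual for $j=r$. This gives the second assertion.
\end{proof}

We next set up the transversal slices. Let $S\subseteq Z_{\rm sing}$ be an irreducible closed subset of codimension $r$ in $X$, with generic point $\eta$, and let $c_S$ be the value of $\ta_x(Z)$ at a general $x\in S$. After replacing $X$ by a neighborhood of $\eta$, we have an equation $f$ of $Z$ and algebraic coordinates $x_1,\ldots,x_r,t_1,\ldots,t_{n-r}$ such that $S$ is defined by $x_1,\ldots,x_r$. Let $\mu\colon X\to T=\A^{n-r}$ be given by the $t_i$. By generic flatness and generic smoothness, after shrinking $T$ we may assume that $Z$ is flat over $T$, that $Z\smallsetminus Z_{\rm sing}$ is smooth over $T$, and that $\pi$ is a simultaneous log resolution.

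For general $x\in S$, the \emph{slice} $(Z_{\mu(x)},x)$ is a singular hypersurface germ in $r$ variables. By Proposition~\ref{prop_base}, its minimal exponent is $c_S$. The bound in terms of multiplicity in \cite[Theorem~E(3)]{MP} then gives
\begin{equation}\label{eq_half}
c_S\leq r/2.
\end{equation}

\begin{lem}\label{lem_slice}
Suppose that $S$ is an irreducible component of $Z_{\rm sing}$. Then
$$A=\cO_{X,\eta}/(\partial_{x_1}f,\ldots,\partial_{x_r}f)$$
is an Artinian local complete intersection, and the following hold:
\begin{enumerate}
\item[i)] If $a+b>r$, then $\tV^aA\cdot\tV^bA=0$. In particular, $\tV^bA=0$ for $b>r-c_S$.
\item[ii)] If $r=3$ and $c_S\geq 1$, then the ideal $J_ZA$ has length at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathfrak q=(\partial_{x_1}f,\ldots,\partial_{x_r}f)$. For general $x\in S$ and $t=\mu(x)$, the slice has an isolated singularity, with Milnor algebra $M=\c O_{X_t,x}/\mathfrak q\cO_{X_t,x}$. Thus the zero locus of $\mathfrak q$ is quasi-finite over $T$ at $x$, and $S$ is one of its components. This gives the first assertion.

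Let $\mathfrak b\subseteq\cO_X$ be an ideal. In a neighborhood of $\eta$, the sheaf $\cO_X/(\mathfrak q+\mathfrak b)$ has a finite filtration with all quotients isomorphic to $\cO_S$. Since $S$ is \'etale over $T$, it follows that $A/\mathfrak bA$ and $M/\mathfrak bM$ have the same length for general $x$. Applying this also to the zero ideal, we see that $\mathfrak bA$ and $\mathfrak bM$ have the same length.

By Proposition~\ref{prop_base}, the ideals $\tV^{\gamma}(Z)$ restrict to those of the slice. Assertion i) now follows from Theorem~\ref{thm_isolated}i), using $\tV^{c_S}A=A$ for the last statement. In ii), we have $J_ZA\subseteq\tV^2A$ by (\ref{eq_J}), and we apply Theorem~\ref{thm_isolated}ii).
\end{proof}

The next lemma is the main point in the case of small codimension. We write $H_m(z;N)$ for the Koszul homology of a sequence $z$ on a module $N$.

\begin{lem}\label{lem_alg}
Let $A$ be an Artinian Gorenstein local ring, let $z=(z_1,\ldots,z_e)$ be a sequence in its maximal ideal, and let $U\subseteq A$ be a proper ideal. The map
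$$H_m(z;U)\to H_m(z;A)$$
is not surjective in each of the following cases:
\begin{enumerate}
\item[i)] $U=0$ and $0\leq m\leq e$.
\item[ii)] $U^2=0$, $(z)\cdot U=0$, and $0\leq m\leq e/2$.
\item[iii)] The ideal $(z)$ is principal and $0\leq m\leq e-1$.
\end{enumerate}
\end{lem}

\begin{proof}
For i), we show by induction on $e$ that $H_m(z;A)\neq 0$; the case $e=0$ is trivial. Let $z'=(z_1,\ldots,z_{e-1})$. The module $H_m(z;A)$ is an extension of the kernel of $z_e$ on $H_{m-1}(z';A)$ by the cokernel of $z_e$ on $H_m(z';A)$. At least one of these two homology modules is nonzero, and $z_e$ is nilpotent, so the assertion follows.

For the other two cases, suppose that the map is surjective. Every $m$-cycle in $\wedge^mA^e$ is then the sum of a boundary and of a chain with coefficients in $U$. In particular,
\begin{equation}\label{eq_coeff}
\text{all coefficients of every $m$-cycle lie in }U+(z).
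\end{equation}

In case ii), let $U'$ be the annihilator of $U$, so that $U+(z)\subseteq U'$. The functor ${\rm Hom}_A(-,A)$ is exact and takes $U\hookrightarrow A$ to $A\to A/U'$. By the self-duality of the Koszul complex, it follows that the map
$$H_{e-m}(z;A)\to H_{e-m}(z;A/U')$$
is injective. Its source is nonzero by i), so there is an $(e-m)$-cycle having a coefficient $a\notin U'$, say in the multi-index $L$. Choose $e-2m$ elements of $L$ and contract this cycle with the corresponding vectors of the dual basis. These contractions anticommute with the Koszul differential. We thus obtain an $m$-cycle having $\pm a$ as a coefficient, contradicting (\ref{eq_coeff}).

In case iii), after a change of basis in $A^e$ we may assume that $z_1=\cdots=z_{e-1}=0$. The wedge product of the first $m$ basis vectors is then a cycle with coefficient $1$, again contradicting (\ref{eq_coeff}).
\end{proof}

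\begin{prop}\label{prop_component}
Let $S$ be an irreducible component of $W$, with generic point $\eta$ and codimension $r$ in $X$.
\begin{enumerate}
\item[i)] If $c_S>r-2+\alpha$, then $\cR^q_{\eta}=0$ for all $q\geq 1$.
\item[ii)] If $p\leq r-2$, then $\cR^q_{\eta}=0$ for $1\leq q<r-p-1$, and $\cR^{r-p-1}_{\eta}\neq 0$. For $p\geq 1$, the latter module is Matlis dual to $\cO_{X,\eta}/(J_Z+I_p)_{\eta}$.
\item[iii)] If $p\geq r-1$, then $S$ is an irreducible component of $Z_{\rm sing}$, and $\cR^1_{\eta}\neq 0$ in each of the following cases:
\begin{enumerate}
\item[a)] $c_S\geq 2-\alpha$ and $p\leq n-1$.
\item[b)] $c_S\geq 1-\alpha$, $r+2\alpha\geq 4$, and $2p\leq n+r-3$.
\item[c)] $r=3$, $1\leq c_S\leq 1+\alpha$, and $p\leq n-2$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
In i), the complex $\cQ_{\eta}$ is zero in degrees $\leq r-2$, and we conclude by Lemma~\ref{lem_dual}.

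For ii), note that $\cQ_{\eta}$ is zero in degrees $>p$. The module $H^p(\cQ_{\eta})$ is isomorphic to $\cO_{X,\eta}/(J_Z+I_p)_{\eta}$ if $p\geq 1$, and to $\cO_{X,\eta}/(I_0)_{\eta}$ if $p=0$. It is nonzero because $S\subseteq W\subseteq Z_{\rm sing}$, and we apply Lemma~\ref{lem_dual} again.

Suppose now that $p\geq r-1$. Since $Z$ is reduced, we have $r\geq 2$, hence $r\leq 2p$. By (\ref{eq_half}), every irreducible component of $Z_{\rm sing}$ that contains $S$ lies in $W$, and is therefore equal to $S$. Let $A$ be the ring in Lemma~\ref{lem_slice}, and put
$$z=(f,\partial_{t_1}f,\ldots,\partial_{t_{n-r}}f),\quad e=n-r+1,\quad m=p-r+2,\quad U=I_{r-2}A.$$

Assume that $\cR^1_{\eta}=0$. By Lemma~\ref{lem_dual}, we have $H^{r-2}(\cQ_{\eta})=0$, so the map
$$H^{r-2}(\cK^p_{\alpha,\eta})\to H^{r-2}(\cK^p_{\eta})$$
is surjective. The complex $\cK^p_{\eta}$ is a truncation of the Koszul complex of $f$ and its $n$ partial derivatives on $\cO_{X,\eta}$, with cohomological degree $r-2$ corresponding to homological degree $m$. Hence every class in the $m$th homology of this Koszul complex is represented by a cycle with coefficients in $I_{r-2}$. Since $\partial_{x_1}f,\ldots,\partial_{x_r}f$ is a regular sequence, the projection from this Koszul complex onto the Koszul complex of $z$ on $A$ is a quasi-isomorphism. We conclude that $H_m(z;U)\to H_m(z;A)$ is surjective.

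We check that this contradicts Lemma~\ref{lem_alg} in each case. In case a), we have $r-2+\alpha\geq r-c_S$, so $U=0$ by Lemma~\ref{lem_slice}i). The condition $p\leq n-1$ says that $m\leq e$, so Lemma~\ref{lem_alg}i) applies.

In case b), we have $2(r-2+\alpha)\geq r$, so $U^2=0$ by Lemma~\ref{lem_slice}i). We also have $r-1+\alpha\geq r-c_S$, so (\ref{eq_J}) and the same lemma give $(z)\cdot U\subseteq I_{r-1}A=0$. The condition $2p\leq n+r-3$ says that $2m\leq e$, so Lemma~\ref{lem_alg}ii) applies.

In case c), the ideal $U=I_1A$ is proper since $c_S\leq 1+\alpha$, and $(z)=J_ZA$ is principal by Lemma~\ref{lem_slice}ii). The condition $p\leq n-2$ says that $m\leq e-1$, so Lemma~\ref{lem_alg}iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_van}]
If $\ta(Z)>p+\alpha$, then $W$ is empty, and (\ref{eq_van}) holds by Lemma~\ref{lem_dual}. Otherwise, let $S$ be an irreducible component of $W$, of codimension $r$ in $X$. We need to show that $\cR^q\neq 0$ for some $q\geq 1$.

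If $p\leq r-2$, which is automatic under hypothesis i), this follows from Proposition~\ref{prop_component}ii). Suppose that $p\geq r-1$. Under hypothesis ii), we have $c_S\geq 1-\alpha$, $r+2\alpha\geq 4$, and $2p\leq n\leq n+r-3$, so case b) of Proposition~\ref{prop_component}iii) applies. Under hypothesis iii), case a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lc}]
Since $(X,Z)$ is log canonical, $Z$ is reduced, and the first assertion is part of Lemma~\ref{lem_dual}. Let $r=\codim_X(S)$, so that $1\leq c_S\leq r/2$.

If $c_S>r-2+\alpha$, then by Proposition~\ref{prop_component}i), none of the supports contains $S$. By (\ref{eq_half}), this inequality holds exactly when $r=2$, or when $r=3$ and $c_S>1+\alpha$. In these cases $p\geq r-1$, because $c_S\leq p+\alpha$. Thus $S$ is a component of $Z_{\rm sing}$, and the slice has an isolated singularity. For $r=2$, the slice is a log canonical plane curve singularity, hence a node. For $r=3$, it is a rational hypersurface singularity by \cite[Theorem~0.4]{Sai93}, hence Du Val.

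Suppose now that $c_S\leq r-2+\alpha$, so that $r\geq 3$. If $p\leq r-2$, we use Proposition~\ref{prop_component}ii). If $p\geq r-1$ and $r\geq 4$, we use case b) of Proposition~\ref{prop_component}iii). If $p\geq r-1$ and $r=3$, then $2\leq p\leq n/2$ gives $p\leq n-2$, and we use case c). Each time, $S$ lies in the support of some $\cR^q$ with $q\geq 1$.
\end{proof}

\begin{eg}\label{eg_quadric}
Let $Z\subset\A^n$ be defined by $x_1^2+\cdots+x_r^2$, so that $\ta(Z)=r/2$, and let $\pi$ be the blow-up of $S=Z_{\rm sing}$. The sheaves $\cR^q$ are invariant under translations along $S$. Hence Proposition~\ref{prop_component}i) shows that (\ref{eq_van}) holds for every $p$ if $r=2$, and also if $r=3$ and $\alpha<\frac12$.

The criterion therefore fails for a non-normal log canonical hypersurface whenever $p\geq 1$, and for a normal one whenever $p\geq 2$ and $\alpha<\frac12$. So the bounds on the codimension in Theorem~\ref{thm_van}ii) cannot be lowered. The bound $p\leq n-1$ in Theorem~\ref{thm_van}iii) is optimal too, since for $p=n$ the condition (\ref{eq_van}) always holds, by the relative Kawamata--Viehweg vanishing theorem.
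\end{eg}

\begin{eg}\label{eg_binary}
For log canonical pairs and $p\leq n/2$, we have seen that a component $S$ of $W$ lies in the support of some $\cR^q$, with $q\geq 1$, if and only if $c_S\leq r-2+\alpha$. Even in this form, the statement fails for general pairs.

Let $f=\sum_{i=0}^dt_ix^iy^{d-i}$ on $\A^{d+3}$, with $d\geq 13$, and take $\alpha=2/d$ and $8\leq p\leq n/2$. The set $S=\{x=y=0\}$ is a component of $W$, with $r=2$ and $c_S=\alpha$. At its generic point, $I_0$ is the maximal ideal $(x,y)$; let $\kappa$ be the residue field. Then $H^0(\cQ_{\eta})=\wedge^pN$, where $N$ is the kernel of the map $\kappa^{d+4}\to\cO_{X,\eta}/(I_1)_{\eta}$ given by $f$ and its partial derivatives.

The ring $A$ is the graded Milnor algebra of the generic binary form. Its part of degree $j$ corresponds to the spectral number $(j+2)/d$, so $I_1A=A_{>d}$. The derivatives $\partial_{t_i}f$ span $A_d$, which has dimension $d-3$. Therefore $\dim N\leq 7$ and $H^0(\cQ_{\eta})=0$. By Lemma~\ref{lem_dual}, we get $\cR^q_{\eta}=0$ for all $q\geq 1$, although the slice is an ordinary $d$-fold point.
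\end{eg}

\begin{rmk}\label{rmk_DB}
Take $\alpha=1-\epsilon$, with $0<\epsilon\ll 1$. Then $\lfloor\alpha D\rfloor=D-E$, and the condition $\lct(X,Z)\geq 1-\alpha$ is automatic. Suppose that $Z$ is normal and $p\leq n/2$, or that $\codim_Z(Z_{\rm sing})\geq p+1$. By Theorem~\ref{thm_van}, we have $\ta(Z)\geq p+1$ if and only if
$$R^q\pi_*\Omega_Y^p(\log E)(-E)=0\quad\text{for all}\quad q\geq 1.$$
Steenbrink's exact triangle \cite[Proposition~3.3]{Ste}
$$\bR\pi_*\Omega_Y^p(\log E)(-E)\to\Omega_X^p\to\underline{\Omega}_Z^p\overset{+1}{\longrightarrow}$$
shows that this vanishing holds whenever $\Omega_Z^p\to\underline{\Omega}_Z^p$ is an isomorphism. By \cite{MOPW}, the inequality $\ta(Z)\geq p+1$ implies that $Z$ is $p$-Du Bois. This is the extension of \cite[Theorem~1.1]{MW} mentioned in the Introduction.
\end{rmk}

\section{An application to families}

Chen and Musta\c{t}\u{a} show in \cite[Theorem~6.1]{CM} that the minimal exponent is constant in a proper family with a simultaneous log resolution. Their proof uses semicontinuity and inversion of adjunction for the minimal exponent. Proposition~\ref{prop_base} gives a direct argument, in which only the singular locus needs to be proper.

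\begin{cor}
Let $X\to T$ be a smooth morphism to a smooth irreducible variety. Suppose that $Z$ is flat over $T$ and admits a simultaneous log resolution. If $Z_{\rm sing}$ is proper over $T$, then $\ta(Z_t)=\ta(Z)$ for all $t\in T$, where the empty hypersurface has infinite minimal exponent.
\end{cor}

\begin{proof}
For $\gamma\in\Q_{>0}$, let $W_{\gamma}$ be the subscheme defined by $\tV^{\gamma}(Z)$. It is supported in $Z_{\rm sing}$, hence it is proper over $T$. By Proposition~\ref{prop_base}, it is flat over $T$, and its fiber over $t$ is defined by $\tV^{\gamma}(Z_t)$. Its image in $T$ is thus open and closed, so one fiber is empty if and only if $W_{\gamma}$ is empty. By (\ref{eq_Saito}), this means that $\ta(Z_t)\geq\gamma$ if and only if $\ta(Z)\geq\gamma$.
\end{proof}

\end{document}
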